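\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A short proof that balanced complete bipartite graphs have the most cycles among triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Arman, Gunderson, and Tsaturian proved that for $n\geq 141$, the graph
$K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has more cycles than any other triangle-free
graph on $n$ vertices. A short inductive proof of their theorem is given. The proof
is self-contained, needs no asymptotic or numerical estimates, and is valid for every
$n\geq 4$, the full range conjectured by Durocher, Gunderson, Li, and Skala.
It also gives the exact maximum number of cycles through one edge of a triangle-free graph.
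\end{abstract}

\section{Introduction}

Which triangle-free graph on $n$ vertices has the most cycles? This problem was
studied in \cite{DGLS}, where the following answer was proposed and was checked by
computer for $n\leq 13$.

\begin{conjecture}[Durocher--Gunderson--Li--Skala \cite{DGLS}]\label{con:main}
If $n\geq 4$, then the maximum number of cycles in a triangle-free graph on $n$ vertices
is attained by $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ alone.
\end{conjecture}

Arman, Gunderson, and Tsaturian \cite{AGT} proved Conjecture \ref{con:main} for
$n\geq 141$. Their proof starts from the bipartite case, settled in \cite{DGLS}, and from
Andr\'asfai's theorem \cite{And} that a non-bipartite triangle-free graph has a vertex of degree at most
$2n/5$. The cycles through an edge at this vertex are estimated separately for even and odd
$n$, and the remaining cycles by means of a bound on Hamiltonian cycles. The total is
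then compared with the number of cycles in $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$
using Stirling's formula, modified Bessel functions, and some machine computation.

In Theorem \ref{th:main} below, Conjecture \ref{con:main} is proved for all $n\geq 4$ without
any of these tools; the cases $14\leq n\leq 140$ appear to be new. The simplification comes from
an exact result, Theorem \ref{th:edge}: no edge of a triangle-free graph on $n$ vertices
lies in more cycles than does an edge of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
Since this bound loses nothing, the conjecture follows by deleting a vertex of minimum degree.
To obtain the bound by induction, it is extended in Lemma \ref{le:paths} to paths between
any two vertices, with a correction that is linear in their number of common neighbours.
For adjacent vertices, the correction vanishes.

Three ideas are taken from \cite{AGT}: extending a path two vertices at a time, counting two
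consecutive lengths together, and sorting cycles by whether they contain a given vertex of small
degree. The new ingredient is the correction for common neighbours.

Among related results, Morrison, Roberts, and Scott \cite{MRS} showed that if $H$ has a
critical edge and chromatic number at least three, then for large $n$ a Tur\'an graph is the
unique $H$-free graph with the most cycles. They also count paths with fixed ends by deleting
vertices recursively, but then rely on a stability theorem. Building on their work,
Lyu \cite{Lyu} found, for large $n$, the non-bipartite triangle-free graph with the most cycles.
Cambie \cite{Cam} showed, by counting matchings, that $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$
has the most paths (with unrestricted ends) among triangle-free graphs.
No result from these papers is used here.

\section{Notation and inequalities used}

All graphs are finite and simple. The neighbourhood of a vertex $v$ is denoted by $N(v)$,
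and the number of cycles in $G$ by $c(G)$. The length of a path is its number of edges.
For distinct vertices $x$ and $y$, let $p_G(x,y)$ be the number of $x$--$y$ paths in $G$
of length at least two. If $xy$ is an edge, then $p_G(x,y)$ is the number of cycles containing $xy$.

Write $T_m=K_{\lfloor m/2\rfloor,\lceil m/2\rceil}$, and let
$t(m)=\lfloor m/2\rfloor\lceil m/2\rceil$ be its number of edges. Define
\begin{equation}\label{eq:f}
f(0)=f(1)=0,\qquad f(m)=t(m)\bigl(1+f(m-2)\bigr)\quad\mbox{for $m\geq 2$}.
\end{equation}

One familiar inequality is needed, for two and for three factors:
\begin{quote}
$(*)$ A product of a fixed number of non-negative integers with a fixed sum is largest when
the factors differ pairwise by at most one.
\end{quote}
Indeed, if two factors satisfy $i\geq j+2$, then replacing them by $i-1$ and $j+1$ does not
decrease the product.

\section{Preliminaries}

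The recurrence (\ref{eq:f}) comes from the extremal graph.

\begin{lemma}\label{le:turan}
For $m\geq 0$, every edge of $T_{m+2}$ lies in exactly $f(m)$ cycles.
\end{lemma}

\noindent{\bf Proof:} Use induction on $m$. For $m\leq 1$ there are no cycles, so let
$m\geq 2$, and let $xy$ be an edge. An $x$--$y$ path of length at least two begins $x,u,w$,
where $uw$ is one of the $t(m)$ edges of $T_{m+2}-x-y\cong T_m$, and each of these edges can be so
used in exactly one direction. Then $wy$ is an edge of $T_{m+2}-x-u\cong T_m$, so the path can
be finished in $1+f(m-2)$ ways. \qed\bigskip

\section{Counting types of paths}

\begin{lemma}\label{le:paths}
Let $m\geq 2$, and let $G$ be a triangle-free graph on $m+2$ vertices. If $x$ and $y$ are
distinct vertices with $s$ common neighbours, then
\[p_G(x,y)\leq\left(1+\frac{s}{\lceil m/2\rceil}\right)f(m).\]
\end{lemma}

\noindent{\bf Proof:} Put $k=\lceil m/2\rceil$ and $\ell=\lfloor m/2\rfloor$, so that
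$t(m)=k\ell$ and $\ell\in\{k-1,k\}$. Partition $V(G)\setminus\{x,y\}$ into the set $A$ of
neighbours of $x$ and the set $B$ of non-neighbours of $x$. Put $a=|A|$ and $b=|B|$; then $a+b=m$, and
$ab\leq t(m)$ by $(*)$. Assume that $a\geq 1$, since otherwise $p_G(x,y)=0$.
Because $A$ is independent, every $x$--$y$ path of length at least three begins $x,u,w$ with
$u\in A$ and $w\in B$. The proof is by induction on $m$.\medskip

Base step ($m=2$ or $m=3$): Here $f(m)=t(m)=k$, so the required bound is $k+s$. There are $s$
paths of length two. Any longer path is determined by its beginning $x,u,w$, since
$G-x-u$ is triangle-free with at most three vertices, and so is a forest. Hence there are at most
$ab\leq k$ longer paths.\medskip

Inductive step ($m\geq 4$): Two types of paths are counted.\medskip

\noindent{\it Paths of length two or three.} Fix the second vertex $u\in A$. If $uy$ is an edge, then
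$x,u,y$ is the only such path, as a path $x,u,w,y$ would give a triangle $uwy$. If $uy$ is not an
edge, there are at most $b$ such paths. Since $a\leq m\leq t(m)$, the number of paths of this type is at most
\begin{equation}\label{eq:short}
\max\{a,ab\}\leq t(m).
\end{equation}

\noindent{\it Paths of length at least four.} Let $S=N(x)\cap N(y)$, a subset of $A$ of size $s$.
For $u\in A$, put
\[d_u=|N(u)\cap B|\qquad\mbox{and}\qquad s_u=|S\setminus\{u\}|.\]
A path of this type begins $x,u,w$, with $d_u$ choices for $w$, and continues along a $w$--$y$ path
of length at least two in $G-x-u$. Let $z$ be a common neighbour of $w$ and $y$ in $G-x-u$.
If $z\in A$, then $z\in S\setminus\{u\}$. If $z\in B$, then $z\notin N(u)$, for otherwise $uwz$
is a triangle. Thus there are at most $s_u+b-d_u$ such vertices $z$. As
$\lceil (m-2)/2\rceil=k-1$, the induction hypothesis shows that the number of paths of this type is at most
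\begin{equation}\label{eq:long}
\frac{f(m-2)}{k-1}\sum_{u\in A}d_u\,(k-1+b-d_u+s_u).
\end{equation}

For each $u\in A$, the non-negative integers $a$, $d_u$, and $k-1+b-d_u$ have sum
$k+\ell+(k-1)$, so by $(*)$ their product is at most $k\ell(k-1)$. Averaging over the $a$
choices of $u$ gives
\[\sum_{u\in A}d_u(k-1+b-d_u)\leq k\ell(k-1).\]
Also, $a-1$ and $b$ have sum $(k-1)+\ell$, so again by $(*)$,
\[\sum_{u\in A}d_us_u\leq b\sum_{u\in A}s_u=b(a-1)s\leq \ell(k-1)s.\]
Therefore (\ref{eq:long}) is at most $(k\ell+\ell s)f(m-2)$. Adding (\ref{eq:short}) and using (\ref{eq:f}),
\[p_G(x,y)\leq t(m)+\left(1+\frac{s}{k}\right)t(m)f(m-2)\leq\left(1+\frac{s}{k}\right)f(m),\]
which completes the induction. \qed\bigskip

\section{Main theorems}

\begin{theorem}\label{th:edge}
For $n\geq 4$, each edge of a triangle-free graph on $n$ vertices lies in at most
$f(n-2)$ cycles. Equality holds for every edge of $T_n$.
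\end{theorem}

\noindent{\bf Proof:} The ends of an edge have no common neighbour, so Lemma \ref{le:paths}
applies with $s=0$. The second statement is Lemma \ref{le:turan}. \qed\bigskip

\begin{theorem}\label{th:main}
Let $n\geq 4$, and let $G$ be a triangle-free graph on $n$ vertices. Then
$c(G)\leq c(K_{\lfloor n/2\rfloor,\lceil n/2\rceil})$, with equality if and only if
$G\cong K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{theorem}

\noindent{\bf Proof:} Use induction on $n$. The only triangle-free graph on four vertices that
contains a cycle is $T_4$, so let $n\geq 5$.

Adjacent vertices of $G$ have disjoint neighbourhoods, so some vertex $v$ has
$\deg(v)\leq\lfloor n/2\rfloor$. Each cycle through $v$ uses exactly two edges at $v$.
By Theorem \ref{th:edge} and the induction hypothesis,
\begin{align*}
c(G)&\leq c(G-v)+\tfrac12\deg(v)\,f(n-2)\\
&\leq c(T_{n-1})+\tfrac12\lfloor n/2\rfloor\, f(n-2)\\
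&=c(T_n).
\end{align*}
The last equality is the same count made in $T_n$: deleting a vertex of degree
$\lfloor n/2\rfloor$ leaves $T_{n-1}$, and each edge at that vertex lies in exactly $f(n-2)$ cycles.

Suppose that $c(G)=c(T_n)$. Since $f(n-2)>0$, it follows that $\deg(v)=\lfloor n/2\rfloor$ and
$c(G-v)=c(T_{n-1})$, and so $G-v\cong T_{n-1}$ by the induction hypothesis. The independent set
$N(v)$ lies within one partite set of $G-v$. Neither partite set has more than
$\lfloor n/2\rfloor$ vertices, so $N(v)$ is an entire partite set, and $G\cong T_n$. \qed\bigskip

\section{Concluding remarks}

Although only the case $s=0$ of Lemma \ref{le:paths} is used for Theorem \ref{th:main}, the
general case is what allows the induction to proceed. In a non-bipartite graph, two steps along a
path may lead from a neighbour of $y$ to a vertex that shares neighbours with $y$, and such a
pair can be joined by more paths than any adjacent pair. For example, two vertices in the larger partite set
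of $K_{2,3}$ are joined by four paths, whereas $f(3)=2$. Here $s=2$, and Lemma \ref{le:paths}
holds with equality.

It was asked in \cite{AGT} whether Tur\'an graphs also have the most cycles among $K_r$-free
graphs for $r\geq 4$, and this was confirmed for large $n$ in \cite{MRS}. The argument above
depends on neighbourhoods being independent, and so does not apply to those graphs as it stands.
It would be interesting to know whether an analogue of Lemma \ref{le:paths} can settle
that question for small $n$ as well.

\end{document}
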